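\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mK}{\mathcal K}
\newcommand{\mG}{\mathcal G}
\newcommand{\mC}{\mathcal C}
\newcommand{\mO}{\mathcal O}
\newcommand{\mL}{\mathcal L}
\newcommand{\SFS}{{\rm II}}
\newcommand{\Uo}{U_{\rm out}}
\newcommand{\Ui}{U_{\rm in}}
\newcommand{\Go}{\Gamma_{\rm out}}
\newcommand{\Gi}{\Gamma_{\rm in}}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Umbilic walls of photon regions in stationary axisymmetric black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, around a circular, stationary, axisymmetric and asymptotically flat black hole, the trapped photons of a given impact parameter are bounded from outside and from inside by partially umbilic hypersurfaces. A ray that leaves through one of these {\em walls} never returns. Except at the impact parameters of light rings, each wall is a finite union of embedded {\em fundamental photon hypersurfaces}. Walls exist throughout an interval of impact parameters which, for a non-degenerate horizon, extends from a retrograde to a prograde light ring. No separability, equatorial symmetry or field equation is used.
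\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The edge of a black hole shadow is drawn by light that approaches {\em trapped} orbits, which stay away from both the horizon and infinity. In the Schwarzschild metric these orbits fill the photon sphere, a totally umbilic timelike hypersurface \cite{CVE}. In the Kerr metric they fill a thick {\em photon region}, in which each sphere carries orbits with one value of the impact parameter $\rho=L/E$ \cite{Teo}.

Kobialko and Gal'tsov \cite{KG20,KG21} identified the geometric property that survives rotation. Let $\mK_t,\mK_\varphi$ be the Killing fields and put $\hat\rho=\rho\mK_t+\mK_\varphi$. An invariant hypersurface $S$ guides the null geodesics with impact parameter $\rho$ exactly when it is {\em partially umbilic}, that is, when its second fundamental form obeys
\begin{equation}\label{umb}
\SFS(X,Y)={\rm H}\langle X,Y\rangle,\qquad X,Y\in TS\cap\hat\rho^{\perp}.
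\end{equation}
If $S$ also has a compact spatial section and satisfies a boundary condition, it is called a {\em fundamental photon hypersurface} (FPH). Those authors define the photon region as the union of all FPHs.

This description is conditional, however. It does not show that a given black hole has any FPH, or that the FPHs locate its trapped photons. The general existence theorems known to us concern light rings: there is at least one for each sense of rotation \cite{CH,GG}. Non-planar orbits have been constructed near light rings \cite{GW}, numerically \cite{CHR,GP}, from Killing tensors \cite{KBG}, and by perturbing Kerr \cite{WZ}. The full trapped set has been described for Kerr and for related separable metrics \cite{CJ,CM}. The boundary equations of \cite{PPK} cover non-separable metrics, but assume that spherical orbits exist. The Finsler description of \cite{CGM} characterizes invariant photon surfaces, and leaves the case of fixed angular momentum to future work.

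Here we prove a global converse to the criterion (\ref{umb}). However complicated the set of trapped photons with a given $\rho$ may be, {\em its outer and inner boundaries are smooth and partially umbilic}. We deduce that embedded FPHs exist for a whole interval of impact parameters, of which the light ring theorem supplies only the endpoints. The statement is analogous to the theorem that the boundary of the trapped region of an initial data set is a smooth marginally trapped surface \cite{AM}.

Several of our tools are classical. Periodic orbits with turning points were obtained from the Jacobi metric in \cite{Seifert,Kozlov,Bolotin}; Kozlov minimizes length between different boundary components of a compact region. Closed geodesics on open surfaces were found by shortening loops between convex barriers in \cite{Thor,Bangert}. In reaction dynamics, Pollak and Pechukas introduced periodic orbits as dividing surfaces and showed that such a surface is not recrossed if it is unique \cite{PP78,PP79}. The step added here is to use the set of {\em all non-escaping rays} as the obstacle in a length minimization. The minimizer is then forced to belong to its own obstacle. This works for any number of periodic orbits, any topology of the allowed region, and also at critical values of $\rho$.

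Section \ref{S2} reduces the umbilic condition to a geodesic problem on a surface. Section \ref{S3} defines the walls and proves the main theorem. Section \ref{S4} applies it to the existence of FPHs, to the photon region and to the shadow.

\section{Reduced geodesics}\label{S2}

As in \cite{CH}, we consider a four-dimensional circular exterior
\begin{equation}\label{metric}
g=-N^2dt^2+R^2(d\varphi-\omega\,dt)^2+h,\qquad R^2=c\sin^2\theta,\qquad h=a\,dr^2+b\,d\theta^2 .
\end{equation}
It is convenient to let $\theta$ run over a full circle and to work on
\begin{equation}
P=\{(r,\theta):\ r>r_H>0,\ \theta\in\mathbb R/2\pi\mathbb Z\},
\end{equation}
viewed as the exterior of a disc in the plane. Thus $P$ consists of two mirror copies of the orbit space, glued along the axis $\sin\theta=0$. Mirror images represent the same subset of spacetime. Our assumptions are the following.

(A1) {\em Axis.} The functions $N,a,b,c,\omega$ are smooth on $P$ and even in $\theta$. The first four are positive, and $b=c$ on the axis.

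(A2) {\em Horizon.} $N^2=(r-r_H)^k\nu$, with $k=1$ (non-degenerate horizon) or $k=2$ (degenerate horizon). The functions $\nu,b,c,\omega$ are $C^1$ up to $r=r_H$, where $\nu,b,c$ are positive and $\omega$ equals a constant $\Omega_H$.

(A3) {\em Infinity.} As $r\to\infty$, uniformly in $\theta$, the functions $N$, $b/r^2$, $c/r^2$ tend to $1$ and $r\omega\to0$. The $r$-derivatives of $N$, $b/r^2$, $c/r^2$ and $\omega$ are $o(1/r)$.

We normalize $E=1$, $L=\rho$ and, unless stated otherwise, assume $\rho\,\Omega_H\neq1$. Null geodesics project to the solutions $x(\lambda)$ of
\begin{equation}\label{ray}
\nabla^h_{\dot x}\dot x=\tfrac12\,{\rm grad}\,W,\qquad h(\dot x,\dot x)=W,\qquad
W=\frac{(1-\rho\omega)^2}{N^2}-\frac{\rho^2}{R^2}.
\end{equation}
We call the maximal solutions {\em rays}. For $\rho=0$ the function $W=N^{-2}$ is smooth on $P$, and rays may cross the axis. For $\rho\ne0$ we put $W=-\infty$ on the axis. Since $\langle\hat\rho,\hat\rho\rangle=N^2R^2W$, the sets
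\begin{equation}
\mC=\{W\ge0\},\qquad \mO=\{W>0\}
\end{equation}
correspond to the causal and accessible regions of \cite{KG21}. The set $\mC$ is closed in $P$, and $W_+=\max(W,0)$ is continuous. Inside $\mO$ the rays are the geodesics of the Jacobi metric
\begin{equation}
j=Wh,
\end{equation}
with arc length element $W\,d\lambda$.

Exactly one ray passes through a point where $W=0$, and its velocity vanishes there. If $dW\ne0$, the ray turns back and retraces its path; we call this a {\em brake point}. If $dW=0$, the ray is constant and represents a {\em light ring}. We say that $\rho$ is {\em critical} if it has a light ring and {\em regular} otherwise. The value $\rho=0$ is regular. For $\rho\neq0$ we have $N^2W=(1-\rho H_+)(1-\rho H_-)$ with $H_\pm=\omega\pm N/R$, so $\rho$ is critical exactly when $1/\rho$ is a critical value of $H_+$ or $H_-$. By Sard's theorem almost every $\rho$ is regular.

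\begin{definition}
In a given direction of $\lambda$, a ray {\em escapes} if $r\to\infty$ and is {\em captured} if $r\to r_H$. It is {\em trapped} if its whole image lies in a compact subset of $P$. The union of the images of all trapped rays is denoted by $T$.
\end{definition}

Following \cite{KG20,KG21}, an FPH is a connected invariant timelike hypersurface over $\mC$, with compact spatial section, whose boundary (if any) lies over $\partial\mC$ and which satisfies (\ref{umb}) together with its limit at the boundary. It may be immersed; we say so when it is embedded. The master equation of \cite{KG21} takes the following form for the metric (\ref{metric}).

\begin{proposition}\label{Pumb}
The invariant hypersurface over a curve in $\mO$, away from the axis, satisfies (\ref{umb}) if and only if the curve is an unparametrized geodesic of $j$.
\end{proposition}

\begin{proof}
Let $e$ and $\xi$ be the unit tangent and normal of the curve with respect to $h$, and put $\kappa=h(\nabla^h_ee,\xi)$. With $\mG_{\alpha\beta}=\langle\mK_\alpha,\mK_\beta\rangle$, the block form of (\ref{metric}) gives
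\begin{equation}
\SFS(e,e)=\kappa,\qquad \SFS(e,\mK_\alpha)=0,\qquad \SFS(\mK_\alpha,\mK_\beta)=-\tfrac12\partial_\xi\mG_{\alpha\beta}.
\end{equation}
The plane $TS\cap\hat\rho^\perp$ is spanned by $e$ and $\hat\tau=\mG^{\alpha\beta}p_\beta\mK_\alpha$, where $p_\beta=(-1,\rho)$. Since $\mG^{\alpha\beta}p_\alpha p_\beta=-W$, we have $\langle\hat\tau,\hat\tau\rangle=-W$ and $\SFS(\hat\tau,\hat\tau)=-\frac12\partial_\xi W$. Hence (\ref{umb}) is equivalent to
\begin{equation}\label{master}
\kappa W=\tfrac12\,\partial_\xi W .
\end{equation}
This says that the geodesic curvature in the conformal metric $Wh$ vanishes.
\end{proof}

The assumptions (A2) and (A3) provide barriers at the two ends of $P$.

\begin{proposition}\label{Pbar}
There are radii $r_H<r_1<r_2$, which can be chosen locally uniformly in $\rho$, with the following properties.

(a) On $r\ge r_2$ the function $bW_+$ is non-decreasing in $r$, and the outward radial half-line from any point of $\mC$ lies in $\mO$, except possibly for its initial point.

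(b) A ray with $r\ge r_2$ and $\dot r\ge0$ at some instant has $\dot r>0$ afterwards, and escapes.

(c) The same statements hold on $r\le r_1$, with the radial direction reversed and capture in place of escape.
\end{proposition}

\begin{proof}
Put $\varepsilon=1-\rho\omega$, which is bounded away from zero near both ends. At points of $\mC$ near the ends,
\begin{equation}\label{dbW}
\partial_r(bW)=\frac{b\,\varepsilon^2}{N^2}\left[\partial_r\ln\frac{b\,\varepsilon^2}{N^2}-\vartheta\,\partial_r\ln\frac bc\right],\qquad
\vartheta=\frac{\rho^2N^2}{\varepsilon^2R^2}\in[0,1],
\end{equation}
with $\vartheta=0$ if $\rho=0$. The bracket is $2/r+o(1/r)$ at infinity and $-k/(r-r_H)+O(1)$ at the horizon, locally uniformly in $\rho$. Choose $r_1,r_2$ so that $\partial_r(bW)$ is negative on $\mC\cap\{r\le r_1\}$ and positive on $\mC\cap\{r\ge r_2\}$. This gives (a).

Let $p_r=a\dot r$. At an instant when $p_r=0$, equation (\ref{ray}) gives
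\begin{equation}\label{pr}
\dot p_r=\frac{\partial_r(bW)}{2b}.
\end{equation}
So, in the situation of (b), $p_r$ is positive afterwards. If $r$ stayed bounded, the limit set of the ray would contain a ray on a circle $r={\rm const}\ge r_2$, contradicting (\ref{pr}). The proof of (c) is identical.
\end{proof}

In particular, a ray that meets $r\ge r_2$ escapes in at least one direction, and a ray that meets $r\le r_1$ is captured in at least one. Hence $T\subset\{r_1<r<r_2\}$.

\begin{proposition}\label{Pend}
Let $\delta$ be a non-closed maximal geodesic of $(\mO,j)$ of finite length, contained in a compact set $P_0\subset P$.

(a) Each end of $\delta$ either converges to a brake point or accumulates only at light rings. The ray along $\delta$ is trapped.

(b) If $\rho$ is regular, the closure of $\delta$ is a smooth immersed arc orthogonal to $\partial\mC$ at both ends, and the hypersurface over it is an FPH. The length of $\delta$ is bounded below by a positive constant depending only on $\rho$ and $P_0$.
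\end{proposition}

\begin{proof}
The set of initial data of (\ref{ray}) over $P_0$ is compact. If an end is reached at a finite value of $\lambda$, the ray therefore has a limit point there. By maximality $W=0$ at this point, and it is a brake point because the ray is not constant. If an end takes infinite $\lambda$, then $\int W\,d\lambda<\infty$ and $\dot W$ is bounded, so $W\to0$. The limit set then consists of rays with zero velocity, that is, of light rings. In every case the whole ray stays in the closure of $\delta$. This proves (a).

For regular $\rho$ both ends are brake points. Let one of them occur at $\lambda=0$. Then $x(\lambda)$ is smooth and even, so $x(\lambda)=y(\lambda^2)$ with $y$ smooth \cite{Whitney}, and $y'(0)=\frac14{\rm grad}\,W\neq0$. This gives smoothness and orthogonality. Equation (\ref{master}) extends to the endpoints by continuity. Finally, $W=\frac14|dW|^2\lambda^2+O(\lambda^3)$ along the ray, uniformly over the compact set $\partial\mC\cap P_0$, on which $dW\ne0$. This bounds $\int W\,d\lambda$ from below.
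\end{proof}

An arc as in (b) is called a {\em brake orbit}. If it is embedded, the corresponding FPH is embedded and its spatial section is an annulus, like the equatorial belts swept out by spherical orbits in Kerr.

\section{Photon walls}\label{S3}

\begin{definition}
Let $\Uo$ be the union of the components of $\mO\setminus T$ that meet $\{r>r_2\}$, and $\Ui$ the union of those that meet $\{r<r_1\}$. The {\em outer} and {\em inner walls} are
\begin{equation}
\Go=\mO\cap\partial\Uo,\qquad \Gi=\mO\cap\partial\Ui .
\end{equation}
\end{definition}

This definition is purely dynamical, and it gives no regularity in advance: $T$ may be the projection of a chaotic invariant set. To study $\Go$ we use a larger set. Let $B$ be the union of the images of the rays that escape in {\em neither} direction. Then
\begin{equation}\label{B}
T\subset B,\qquad \mC\cap\{r\le r_1\}\subset B\subset\mC\cap\{r<r_2\}.
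\end{equation}
For the middle inclusion, note that through each point of $\mC\cap\{r\le r_1\}$ there passes a ray with $\dot r=0$, and it is captured in both directions. The set $B$ is closed. Indeed, a ray escapes in some direction exactly when it meets $\{r>r_2\}$, which is an open condition on initial data, and the data over a compact set form a compact set.

\begin{definition}
A {\em screen} is either the set $Z=B$, or a set $Z=B\cup\bar\delta$, where $\delta$ is a maximal geodesic of $(\mO\setminus B,j)$ contained in $\{r\le r_2\}$.
\end{definition}

Screens are closed subsets of $\mC\cap\{r\le r_2\}$. In the second case $Z\cap\mO=(B\cap\mO)\cup\delta$. To see this, note that $\delta$ lies in $r_1\le r\le r_2$. An end of $\delta$ reached at finite $\lambda$ converges to a point of $B$ or of $\{W=0\}$. An end that takes infinite $\lambda$ accumulates only on trapped rays, which lie in $B$.

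By a {\em small ball} we mean a $j$-geodesic ball $D$, with closure in $\mO$, such that any two of its points are joined by a unique geodesic in $D$, this geodesic is minimizing, and every geodesic leaves $D$ in both directions. All sufficiently small balls around a point of $\mO$ have these properties. A {\em chord} is a maximal geodesic of $D$. Each chord divides $D$ into two sides. Two distinct chords meet at most once, and transversally.

\begin{proposition}\label{Pconv}
If $Z$ is a screen and $D$ is a small ball, every component of $D\setminus Z$ is geodesically convex.
\end{proposition}

\begin{proof}
Let $G\subset D$ be open and convex. Let $Y$ be a relatively closed subset of $G$ which is a union of sets $\chi\cap G$, with $\chi$ a chord. Two points of one component of $G\setminus Y$ lie on the same side of each of these chords. The segment joining them lies in $G$. It cannot meet any of the chords, since it would then cross that chord exactly once. So the components of $G\setminus Y$ are convex.

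Apply this first to $G=D$ and $Y=B\cap D$, which is a union of chords because $B$ is a union of whole rays. This settles the case $Z=B$. In the other case, apply it again with $G$ a component of $D\setminus B$ and $Y=\delta\cap G$. If $\chi$ is a chord that continues a piece of $\delta\cap G$, then $\chi\cap G$ is connected by convexity, and so lies in $\delta$ by maximality.
\end{proof}

Put $r_3=r_2+1$. The next statement is the central step.

\begin{proposition}\label{Ploop}
For every screen $Z$ there is a set $\Gamma_Z\subset T\cap\mO$ with the following properties.

(a) $\Gamma_Z$ is a relatively closed embedded one-dimensional submanifold of $\mO$, possibly empty. Its components are maximal geodesics of $j$, and its total length is finite.

(b) Every path in $\mO$ from $\{r>r_3\}$ to $Z$ meets $\Gamma_Z$.

(c) If $\rho\ne0$, no component is a closed geodesic. If $\rho=0$, then $\Gamma_Z$ is a single closed geodesic that winds once around the horizon.
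\end{proposition}

\begin{proof}
Let $\Lambda$ be the class of Lipschitz loops in $P\setminus Z$ that are freely homotopic, within $P\setminus Z$, to the circle $r=r_3$. Put
\begin{equation}
\mL(\sigma)=\int_\sigma\sqrt{W_+}\;ds_h,\qquad \ell=\inf_{\sigma\in\Lambda}\mL(\sigma)<\infty .
\end{equation}
The loops may pass through the forbidden region $P\setminus\mC$, at no cost.

{\em Step 1: confinement.} Push the part of a loop in $r>r_3$ radially onto $r=r_3$. This homotopy avoids $Z$. It does not increase $\mL$, because $\sqrt{W_+}\,ds_h\ge\sqrt{bW_+}\,|d\theta|$ and $bW_+$ is non-decreasing in $r$ there.

By (\ref{B}), the part of the loop in $r\le r_1$ lies outside $\mC$. By Proposition \ref{Pbar}(c), it stays outside $\mC$ when pushed radially onto $r=r_1$. This homotopy also avoids $Z$, and it does not change $\mL$. So there is a minimizing sequence $\sigma_i$ in the compact annulus $P_0=\{r_1\le r\le r_3\}$.

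{\em Step 2: a limit.} Let $d(x,y)$ be the infimum of $\mL$ over paths in $P$ from $x$ to $y$. This is a continuous pseudo-distance. Identifying points at distance zero turns $P_0$ into a compact metric space $X$. A point of $\mO$ has positive distance from the complement of any of its neighbourhoods, and near it $d$ is the distance of $j$. Hence $\mO\cap P_0$ is embedded in $X$ as an open subset.

Choose $\eta_i>0$ so that $\eta_i$ times the $h$-length of $\sigma_i$ tends to zero. Parametrize $\sigma_i$ on $\mathbb R/\mathbb Z$ with constant speed for the length element $(\sqrt{W_+}+\eta_i)\,ds_h$. The speeds tend to $\ell$, and for $0\le s'-s\le1$,
\begin{equation}\label{speed}
\mL\big(\sigma_i|_{[s,s']}\big)\to\ell\,(s'-s).
\end{equation}
The maps $\sigma_i$ are uniformly Lipschitz into $X$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to an $\ell$-Lipschitz map $\sigma:\mathbb R/\mathbb Z\to X$. The set $J=\sigma^{-1}(\mO)$ is open, and on $J$ the convergence is locally uniform in $P$. Define $\Gamma_Z=\sigma(J)$. It is closed in $\mO$ because $\mathbb R/\mathbb Z$ is compact.

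{\em Step 3: the limit is geodesic.} Take $s_0\in J$ and a small ball $D$ around $\sigma(s_0)$. For $s<s'$ close to $s_0$ and large $i$, the arc $\sigma_i|_{[s,s']}$ lies in one component $G$ of $D\setminus Z$. By Proposition \ref{Pconv}, $G$ is convex and hence simply connected. Replacing the arc by the geodesic segment with the same endpoints therefore gives another loop in $\Lambda$. Thus
\begin{equation}
\ell\le\mL(\sigma_i)-\mL\big(\sigma_i|_{[s,s']}\big)+d\big(\sigma_i(s),\sigma_i(s')\big).
\end{equation}
By (\ref{speed}), the limit of this inequality is $d(\sigma(s),\sigma(s'))\ge\ell\,(s'-s)$. The opposite inequality also holds, so $\sigma$ is a $j$-geodesic of speed $\ell$ on $J$.

If $J\neq\emptyset$, then $\ell>0$. Otherwise $\sigma$ would be a constant in $\mO$, and $\sigma_i$ would lie in a small ball for large $i$, although it winds around the horizon.

{\em Step 4: the limit is trapped.} If $J$ is the whole circle, $\sigma$ is a closed geodesic, and so is trapped. Otherwise consider a component of $J$. Its endpoints are mapped outside $\mO$. So the restriction of $\sigma$ to it leaves every compact subset of $\mO$ at both ends, and is a maximal geodesic. It has finite length and lies in $P_0$. By Proposition \ref{Pend}(a) it is trapped. In both cases
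\begin{equation}\label{self}
\Gamma_Z\subset T\subset Z .
\end{equation}

{\em Step 5: the limit is embedded.} Suppose that two branches of $\sigma$ cross transversally at a point of $\mO$. In a small ball around that point, one branch is a chord, and it lies in $Z$ by (\ref{self}). The other branch passes from one side of this chord to the other. Then so does $\sigma_i$ for large $i$, which is impossible because $\sigma_i$ avoids $Z$.

Hence all branches through a point $q\in\Gamma_Z$ are tangent and, being geodesics, coincide near $q$. The set $\sigma^{-1}(q)$ is compact and discrete, so it is finite. By compactness, no other part of $\sigma$ approaches $q$. Thus $\Gamma_Z$ is a single geodesic segment near $q$. Its total length is at most $\ell$. This proves (a).

{\em Step 6: separation.} Take a path in $\mO$ from a point $x$ with $r>r_3$ to a point $z\in Z$. In the plane containing $P$, the loop $\sigma_i$ has winding number zero about $x$. It has winding number one about $z$, because it is homotopic to the circle $r=r_3$ without crossing $z$. So the path contains a point $\sigma_i(s_i)$ for every $i$. Along a subsequence $s_i\to s$, and these points converge to a point of the path, which must be $\sigma(s)$. This proves (b).

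For (c), let $\rho\neq0$. Each $\sigma_i$ meets the axis, which lies outside $\mO$, so $J$ is not the whole circle. By Step 4 no component is closed. If $\rho=0$, then $\mO=P$, the set $J$ is the whole circle, and $\sigma$ has the same winding number as the $\sigma_i$.
\end{proof}

\begin{theorem}\label{Tmain}
Assume (A1)--(A3) and $\rho\,\Omega_H\ne1$.

(a) The outer wall is a disjoint union of embedded maximal geodesics of $j$, of finite total length. It forms a closed submanifold of $\mO$ and lies in $T$. The invariant hypersurface over it satisfies the umbilic condition (\ref{umb}).

(b) Every maximal geodesic of $\Uo$ has an end along which $r\to\infty$. In particular, a ray that passes from $\Go$ into $\Uo$ escapes without meeting $\Go$ again.

(c) If $\rho\neq0$ is regular, the closure of $\Go$ consists of finitely many disjoint embedded brake orbits. So the wall is a finite disjoint union of embedded FPHs with annular spatial sections. If $\rho$ is critical, each end of each component is a brake point or accumulates only at light rings.

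(d) If $\rho=0$, the wall is a single embedded FPH. Its spatial section is a smooth sphere enclosing the horizon, and it is totally umbilic at the poles.

(e) The same statements hold for $\Ui$ and $\Gi$, with $r\to r_H$ and capture in place of $r\to\infty$ and escape. Moreover $\Ui\cap\Uo=\emptyset$.
\end{theorem}

\begin{proof}
(a) Apply Proposition \ref{Ploop} to $Z=B$. Let $V$ be the union of the components of $\mO\setminus\Gamma_B$ that meet $\{r>r_2\}$. By Proposition \ref{Pbar}(a), each of them also meets $\{r>r_3\}$. Proposition \ref{Ploop}(b) then gives $V\cap B=\emptyset$. Since $\Gamma_B\subset T\subset B$, it follows that
\begin{equation}\label{UV}
\Uo=V,\qquad \Uo\cap B=\emptyset,
\end{equation}
and that $\Uo$ is a union of components of $\mO\setminus B$.

In particular $\Go\subset\Gamma_B$. Near any of its points, $\Gamma_B$ has two sides, and each side is either contained in $V$ or disjoint from it. So $\Go$ is open as well as closed in $\Gamma_B$, and is a union of its components. Now (a) follows from Propositions \ref{Ploop}(a) and \ref{Pumb}. Points on the axis occur only for $\rho=0$ and are treated in (d).

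(b) Let $\delta$ be a maximal geodesic of $\Uo$. If it meets $\{r>r_2\}$, one of its ends goes to infinity, by Proposition \ref{Pbar}(b). Suppose that it does not meet this set. Then $Z=B\cup\bar\delta$ is a screen. There is a path in $\Uo$ from $\{r>r_3\}$ to a point of $\delta$. By Proposition \ref{Ploop}, this path meets $\Gamma_Z\subset T$. This contradicts $\Uo\cap T=\emptyset$.

(c) By Proposition \ref{Ploop}(c) the components are not closed, so Proposition \ref{Pend} describes their ends. For regular $\rho$ their lengths are bounded below and have a finite sum, so there are finitely many. Only one ray passes through a brake point. Hence two different components cannot share an endpoint, and an embedded component cannot have both ends at the same point.

(d) Here $\Gamma_B$ is an embedded circle around the horizon and $V$ is its exterior, so $\Go=\Gamma_B$. The set $T$ is invariant under $\theta\mapsto-\theta$, and hence so is $\Go$. The reflection acts on this circle as a non-trivial involution with fixed points, because the circle meets both halves of the axis and is not contained in it. So there are exactly two fixed points, and at each of them the circle is orthogonal to the axis. Near these points it is the graph of a smooth even function of the angle from the axis. It therefore generates a smooth embedded sphere.

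At a pole, rotational symmetry shows that $\SFS$ equals $\kappa$ times the metric on the tangent plane of the sphere, and that its mixed components with $\mK_t$ vanish. Equation (\ref{master}) reads $\kappa=-\partial_\xi\ln N$. Thus $\SFS(\mK_t,\mK_t)=N\partial_\xi N=\kappa\langle\mK_t,\mK_t\rangle$, and the pole is umbilic.

(e) The argument used the two ends of $P$ only through Proposition \ref{Pbar}, which is symmetric under their exchange. Finally, (\ref{B}) and (\ref{UV}) show that $\Uo$ does not meet $\{r\le r_1\}$. So no component of $\mO\setminus T$ belongs to both $\Uo$ and $\Ui$.
\end{proof}

Physically, the two walls confine all the complicated motion of photons with the given $\rho$. Stable islands and chaotic trapping may occur between them. On either side, the last trapped photons that can be approached from the corresponding end form a smooth hypersurface. By (b) these orbits are unstable in a strong sense: a photon launched from the outer wall into $\Uo$, at however small an angle, goes to infinity. Parts (c) and (d) also restrict the topology. A wall never contains an FPH with toroidal section.

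\section{Photon region}\label{S4}

We first determine a range of $\rho$ in which the walls are non-empty. Let $I$ be the set of all real $\rho$ for which $\mO$ contains a path running from the horizon to infinity.

\begin{theorem}\label{Texist}
The set $I$ is a bounded interval with endpoints $\rho_-<0<\rho_+$. For every $\rho\in(\rho_-,\rho_+)$ we have $\rho\,\Omega_H<1$, and both walls are non-empty. In particular, {\em every regular $\rho\in(\rho_-,\rho_+)$ has an embedded FPH}, and $\rho=0$ has a spherical one.

Each endpoint $\rho_\pm$ either is the impact parameter of a light ring or satisfies $\rho_\pm\Omega_H=1$. The second case does not occur for a non-degenerate horizon.
\end{theorem}

\begin{proof}
Clearly $0\in I$. For $\rho\ne0$ the function $1-\rho\omega$ has no zero in $\mO$, and it is positive near infinity. So a path from the horizon to infinity lies in $\mO$ exactly when it avoids the axis and satisfies
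\begin{equation}\label{path}
\rho\,\omega+|\rho|\,N/R<1 .
\end{equation}
This inequality is preserved when $\rho$ is multiplied by a number in $(0,1)$, so $I$ is an interval. On a large circle (A3) gives $|\omega|\le N/(2R)$. There (\ref{path}) implies $|\rho|<2\sqrt c/N$, so $I$ is bounded. At the horizon (\ref{path}) gives $\rho\,\Omega_H\le1$ on $I$. Hence $\rho\,\Omega_H<1$ in the interior of $I$.

Any $\rho\in I$ with $\rho\,\Omega_H\ne1$ is an interior point of $I$. Indeed, take a compact path in $\mO$ from $\{r<r_1\}$ to $\{r>r_2\}$, choosing the equatorial one if $\rho=0$. It stays in $\mO$ when $\rho$ is changed slightly, and it extends radially to both ends by Proposition \ref{Pbar}. In particular $\rho_-<0<\rho_+$.

For $\rho\in(\rho_-,\rho_+)$ such a path starts in $\Ui$ and ends in $\Uo$. These open sets are disjoint, so the path meets both walls. Theorem \ref{Tmain} now gives the FPHs.

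Let $\rho_*$ be an endpoint, and suppose that it is regular and that $\rho_*\Omega_H\neq1$. Take $\rho_i\to\rho_*$ in $I$. The accessible region of $\rho_i$ contains a compact connected subset of $\{r_1\le r\le r_2\}$ meeting both boundary circles. These sets stay uniformly away from the axis. A Hausdorff limit of them is a connected subset of the causal region $\mC$ of $\rho_*$, again meeting both circles. Since $\rho_*$ is regular, $\mC$ is a surface with boundary, and the interior of each of its components is path connected. Together with Proposition \ref{Pbar}, this gives $\rho_*\in I$. Then $\rho_*$ is an interior point of $I$, a contradiction.

Finally, let $k=1$ and $\rho_*\Omega_H=1$. Then $(1-\rho_*\omega)^2/N^2=O(r-r_H)$, so $W<0$ on a whole circle close to the horizon. This persists for nearby $\rho$, so $\rho_*$ is not in the closure of $I$.
\end{proof}

The statement about the endpoints recovers the existence of light rings proved in \cite{CH}. The rest of the theorem fills the gap between them. The interval cannot be enlarged in general, since in subextremal Kerr all trapped rays have $\rho\in[\rho_-,\rho_+]$ \cite{Teo,CJ}.

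We can now compare the geometric photon region of \cite{KG21} with the set of trapped photons. We use Bolotin's theorem \cite{Bolotin}: a compact component of $\{W\ge0\}$ with non-empty boundary, on which boundary $dW\neq0$, contains a brake orbit. This orbit need not be embedded.

\begin{proposition}\label{Pone}
Let $\rho$ be regular and $\rho\,\Omega_H\ne1$.

(a) A trapped ray with this impact parameter exists if and only if an FPH exists.

(b) Suppose that $\rho\in(\rho_-,\rho_+)$ has exactly one FPH, immersed ones being counted. Then this FPH contains every trapped ray. Every ray that crosses it does so once, and runs between the horizon and infinity.
\end{proposition}

\begin{proof}
(a) The rays tangent to an FPH remain on it and are trapped. Conversely, a trapped ray meets some component of $\mO$, because $\rho$ is regular. If this component meets $\{r>r_2\}$ or $\{r<r_1\}$, its intersection with $\Uo$ or $\Ui$ is a non-empty proper open subset. It then contains part of a wall, and Theorem \ref{Tmain} applies. Otherwise its closure is a compact component of $\mC$, and Bolotin's theorem applies.

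(b) Both walls are non-empty, so both equal the curve $\Gamma$ defined by the unique FPH. Since $\Uo\cap\Ui=\emptyset$, this curve has $\Uo$ on one side and $\Ui$ on the other. Therefore $\Uo\cup\Gamma\cup\Ui$ is open and closed in $\mO$. Any remaining component of $\mO$ would have compact closure and would contain a second FPH. Hence $T\cap\mO=\Gamma$, and every trapped ray runs along $\Gamma$. The last assertion follows from Theorem \ref{Tmain}(b) and (e).
\end{proof}

So wherever the fundamental photon function $PF(\rho)$ of \cite{KG21} is single-valued in this sense, it describes the trapped photons exactly, whether or not the geodesic equations separate. The absence of recrossing in (b) is the counterpart for photons of the result of \cite{PP79}.

The two walls can be different. Consider a static spherical metric in which $\sqrt b/N$ has two minima, one maximum between them and no other critical point. For $\rho=0$ the metric $j$ is that of a surface of revolution. By Clairaut's relation the walls are the two unstable photon spheres, and rays oscillating about the stable sphere fill a shell between them.

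The walls also control the shadow. Let $\Phi(\rho)$ be the area, for the form $d\theta\,dp_\theta$, of the set of ingoing data at $r=r_3$ whose rays are captured. At infinity $d\theta\,d\varphi\,dp_\theta\,d\rho$ is the product of solid angle and area in the impact plane. So the shadow area averaged over viewing directions is
\begin{equation}
\bar A=\frac1{4\pi}\int 2\pi\,\Phi(\rho)\,d\rho=\frac12\int_{\rho_-}^{\rho_+}\Phi(\rho)\,d\rho .
\end{equation}
Let $\ell_{\rm out}(\rho)$ be the $j$-length of $\Go$, where a component with $\Uo$ on both sides is counted twice. Define $\ell_{\rm in}(\rho)$ in the same way. In all these quantities mirror images are counted once.

\begin{proposition}\label{Pshadow}
Let $\rho\in(\rho_-,\rho_+)$ be regular.

(a) A ray coming from infinity either returns to infinity without meeting the outer wall, or crosses the wall, or is asymptotic to one of the FPHs of the wall.

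(b) The rays from infinity that cross the outer wall have area exactly $2\ell_{\rm out}$, and
\begin{equation}\label{flux}
\Phi\le2\min(\ell_{\rm out},\ell_{\rm in}).
\end{equation}

(c) If the FPH is unique, equality holds in (\ref{flux}), and the edge of the shadow at this $\rho$ consists of rays asymptotic to the FPH. If the FPH $\Gamma_\rho$ is unique for almost every $\rho\in(\rho_-,\rho_+)$, then
\begin{equation}\label{area}
\bar A=\int_{\rho_-}^{\rho_+}d\rho\int_{\Gamma_\rho}\sqrt W\,ds_h .
\end{equation}
\end{proposition}

\begin{proof}
(a) A ray from infinity can meet the wall only transversally, since the wall consists of trapped geodesics. If it neither meets the wall nor escapes, it remains in a compact part of the closure of $\Uo$. Its limit set then consists of trapped rays in that closure. These run along $\Go$. The limit set is connected and the wall has finitely many disjoint components, so the ray approaches one of them.

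(b) We use the flux argument of \cite{PP78}. Let $s$ be $h$-arc length along the wall and $p_s$ the conjugate momentum. The data on the wall that point to a given side satisfy $|p_s|<\sqrt W$. So the data that point away from $\Uo$ have total area $2\ell_{\rm out}$ for the form $ds\,dp_s$. By Theorem \ref{Tmain}(b), each of these rays has come from infinity and is meeting the wall for the first time. The flow therefore gives a bijection between these data and the ingoing data at $r=r_3$ whose rays cross the wall. It preserves area because the flow is Hamiltonian.

A captured ray has to cross the outer wall, so $\Phi\le2\ell_{\rm out}$. The same argument, applied at the horizon end with $\lambda$ reversed, gives $\Phi\le2\ell_{\rm in}$.

(c) By Proposition \ref{Pone}(b), the rays from infinity that cross the wall are exactly the captured ones. This gives equality in (\ref{flux}), and then (\ref{area}). The first two alternatives in (a) are open conditions on the data. Hence a ray on the boundary of the captured set belongs to the third.
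\end{proof}

As a check, in the Schwarzschild metric the inner integral in (\ref{area}) equals $\pi(3\sqrt3M-|\rho|)$, and $\bar A=27\pi M^2$.

Finally, the assumption that the metric is circular cannot be dropped.

\begin{proposition}
There are smooth, stationary, axisymmetric and asymptotically flat black holes, arbitrarily close to Schwarzschild, that have no FPH for any $\rho$.
\end{proposition}

\begin{proof}
Let $N^2=1-2M/r$ and
\begin{equation}
g=-N^2(dt+\mathcal A)^2+N^{-2}dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2),\qquad \mathcal A=f(r)\cos\theta\,dr .
\end{equation}
Here $f$ is smooth, small and positive for $r>2M$. It vanishes to infinite order at $r=2M$ and decays rapidly at infinity, with all its derivatives. The metric is smooth on the axis. It extends smoothly across the horizon in the ingoing Eddington--Finkelstein coordinates of Schwarzschild.

Take an invariant hypersurface and a point of it off the axis. Let $\xi$ be the unit normal, and $e$ the unit tangent vector orthogonal to both Killing fields. Then $e$ and $\hat\tau=N^{-2}\mK_t+\rho\,(r\sin\theta)^{-2}\mK_\varphi$ are mutually orthogonal and belong to $\hat\rho^\perp$. The Killing equation gives $\SFS(\mK_\alpha,e)=\frac12d\mK_\alpha^\flat(e,\xi)$, so
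\begin{equation}
\SFS(\hat\tau,e)=-\tfrac12\,d\mathcal A(e,\xi),\qquad d\mathcal A=f\sin\theta\,dr\wedge d\theta .
\end{equation}
This is not zero, and (\ref{umb}) fails.
\end{proof}

\section{Conclusion}\label{Concl}

The criterion of \cite{KG20,KG21} says that a partially umbilic hypersurface traps light. We have shown that, for circular black holes, trapped light in turn produces such hypersurfaces. They are the outer and inner boundaries of the trapped set at fixed impact parameter, and a ray that leaves through them does not come back. They exist for every $\rho\in(\rho_-,\rho_+)$. They are finite unions of embedded belts for regular $\rho\neq0$, and spheres for $\rho=0$. When the FPH is unique, it contains all trapped rays and determines the captured flux. The proofs use neither a Carter constant nor closeness to Kerr, and they allow degenerate horizons.

We have not described the trapped set between two distinct walls, and we do not claim that the walls vary continuously with $\rho$. Rays with $E=0$ and the single value $\rho=1/\Omega_H$ were not treated. It would be interesting to find conditions on the matter that force the two walls to coincide, and to bound their Jacobi length by the mass and angular momentum. By (\ref{flux}), such a bound would give an inequality of Penrose type for the shadow.

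\end{document}
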